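\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint,enumitem}
\usepackage[margin=2.7cm]{geometry}
\setenumerate{label={\rm(\alph*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\BMOp}{\mathrm{BMO}_{\mathrm{par}}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}

\title{BMO Estimates for Degenerate and Singular Parabolic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We treat the endpoint of the Calder\'on--Zygmund theory for the system $\partial_tu-\Div(|\nabla u|^{p-2}\nabla u)=-\Div g$. For $p\ge2$ we show that $\nabla u$ is locally in parabolic BMO as soon as the spatial mean oscillation of $g$ is bounded on parabolic cylinders. This covers both $g\in\BMOp$ and $g\in L^\infty(\BMO)$. For all $1<p<\infty$ and $g\in L^\infty(\BMO)$ we prove a sharp nonlinear H\"older--Zygmund estimate and the exponential integrability of $|\nabla u|^{p-1}$; if $p\le\frac{2n}{n+2}$ the solution is assumed to be bounded. In contrast to the elliptic case, the flux $|\nabla u|^{p-2}\nabla u$ need not be in $\BMOp$ when $p\neq2$, even for bounded $g$. Exactly one half of the BMO condition survives: the spatial half for $p>2$ and the temporal half for $p<2$.
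\end{abstract}

\section{Introduction}
This paper is about the interior regularity of energy solutions $u:\Omega_T=\Omega\times(0,T]\to\R^N$, $\Omega\subset\R^n$, of
\begin{equation}\label{eq}
\partial_tu-\Div A(\nabla u)=-\Div g,\qquad A(P)=|P|^{p-2}P,\quad 1<p<\infty .
\end{equation}
For $p'\le q<\infty$ the flux $A(\nabla u)$ inherits $L^q$ integrability from $g$. In the stationary case this goes back to Iwaniec \cite{Iwa} and DiBenedetto and Manfredi \cite{DM}. For \eqref{eq} it is due to Acerbi and Mingione \cite{AM} when $p>p_*:=\frac{2n}{n+2}$; see \cite{CNZ} for $p\le p_*$ and \cite{ABDM} for a recent account. H\"older continuous data are treated in \cite{Mis,KM}. Between the two scales lies the endpoint $q=\infty$. For stationary solutions it is settled: $g\in\BMO$ implies $A(\nabla u)\in\BMO$ locally, for every $p$; see \cite{DM,DKS} and the pointwise estimates of \cite{BCDKS}.

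For \eqref{eq} the strongest endpoint result we know of is Schwarzacher's \cite[Theorem 1.1]{Sch}: if $p\ge2$ and $g\in L^\infty(\BMO)$, then locally $u\in L^\infty(\mathcal C^1)$. Here $\mathcal C^1$ is the H\"older--Zygmund space, so the second differences
\[
\Delta_y^2u(x,t)=u(x+y,t)-2u(x,t)+u(x-y,t)
\]
are $O(|y|)$. Mean oscillations of the gradient are bounded in \cite{Sch} on cylinders that depend on the solution, and the case $p<2$ is left open. We ask whether the gradient, or even the flux, lies in the usual parabolic BMO space, and what is true for $p<2$.

To state the answers we split the mean oscillation in two. For $Q=B\times I$ let
\[
\osc_x^q(f;Q)=\Big(\fint_Q|f-\mean{f(\cdot,t)}_B|^q\Big)^{1/q},\qquad
\osc_t^q(f;Q)=\Big(\fint_Q|f-\mean{f(x,\cdot)}_I|^q\Big)^{1/q}.
\]
We write $f\in\BMO_x^q$, with seminorm $[f]_q$, if the first quantity is bounded over all standard parabolic cylinders $Q_r$. The second defines $\BMO_t^q$ in the same way. Then $\BMOp=\BMO_x^1\cap\BMO_t^1$, and by the John--Nirenberg inequality \cite{JN}
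\[
\BMOp+L^\infty(\BMO)\subset\BMO_x^q\qquad\text{for all }q<\infty .
\]

\begin{theorem}\label{thm:A}
Let $p\ge2$ and let $u$ be a solution of \eqref{eq}.
\begin{enumerate}
\item If $g\in\BMO_x^{p'}$, then locally $\nabla u\in\BMOp$ and $u\in L^\infty(\mathcal C^1)$. There are $c,\delta>0$, depending only on $n,N,p$, such that for $Q_{2R}\Subset\Omega_T$, $(x,t)\in Q_R$ and $|y|\le\delta R$
\[
|\Delta_y^2u(x,t)|\le c\,|y|\Big(1+\fint_{Q_{2R}}|\nabla u|^p+[g]_{p'}^{p'}\Big)^{1/2}.
\]
\item If $2<q<\infty$ and $g\in\BMO_x^q$, then locally $A(\nabla u)\in\BMO_x^q$.
\end{enumerate}
\end{theorem}

Part (a) strengthens the conclusion of \cite[Theorem 1.1]{Sch} under a weaker hypothesis. In particular $g\in\BMOp$ implies $\nabla u\in\BMOp$. Part (b) provides an endpoint space that passes from $g$ to the flux without loss.

The next result covers all $p$. Fix an even $\phi\in C_c^\infty(B_1)$ with $\phi\ge0$ and $\int\phi=1$, let $\phi_r=r^{-n}\phi(\cdot/r)$, and call $D_ru(x,t)=\nabla(u(\cdot,t)*\phi_r)(x)$ the slope of $u$ at scale $r$.

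\begin{theorem}\label{thm:B}
Let $1<p<\infty$ and let $u$ be a solution of \eqref{eq}, locally bounded if $p\le p_*$. Let $g\in L^\infty(\BMO)$. For $p\le2$ it suffices that $g\in\BMO_x^q$, where $q=p'$ if $p>p_*$ and $q>\frac{n+p}{p-1}$ if $p\le p_*$. Then $u$ is continuous, and near each point the following holds with some constant $C$.
\begin{enumerate}
\item For small $r=|y|$,
\[
|\Delta_y^2u|\le Cr\,(1+|D_ru|)^{2-p},\qquad
|D_ru|+\frac{|u(x+y,t)-u(x,t)|}{r}\le C\log^{\frac1{p-1}}\frac1r .
\]
\item $\exp(|\nabla u|^{p-1}/C)$ is integrable.
\item For every $s<\infty$, locally $A(\nabla u)\in\BMO_x^s$ if $p\ge2$, and $A(\nabla u)\in\BMO_t^s$ if $p\le2$.
\end{enumerate}
\end{theorem}

Boundedness of $u$ is necessary for the conclusion, and it is not automatic below $p_*$, see \cite{BDGLS}. For $p>2$, part (a) improves the Zygmund bound wherever the slope is large. Quantitative forms of both theorems are given by Theorem~\ref{thm:main} and \eqref{eq:mu}. They are sharp in the following sense.

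\begin{theorem}\label{thm:C}
Let $n=N=1$. There are continuous solutions of \eqref{eq} with the following behavior in every neighborhood of the origin.
\begin{enumerate}
\item For each $p\ne2$: $g\in L^\infty$ and $A(u_x)\notin\BMOp$.
\item For each $p>2$: $g\in\BMO_x^2$ and $A(u_x)\notin\BMO_x^1$.
\item For each $p$: $g\in L^\infty$ and $u_x\notin L^\infty(L^1)$.
\item For each $p$: $g\in\BMO(\R)$ is independent of time, the bounds of Theorem~\ref{thm:B}(a) are attained up to constants, and $\exp(|u_x|^{p-1})\notin L^1$. If $p<2$, then $u\notin L^\infty(\mathcal C^1)$ and $u_x\notin\BMOp$.
\end{enumerate}
\end{theorem}

So the literal analogue of the elliptic theorem holds only for $p=2$, and the restrictions $p\ge2$ and $q>2$ in Theorem~\ref{thm:A} are both needed. By (c), the Zygmund space cannot be replaced by $W^{1,1}$ uniformly in time. This also rules out the case of time exponent $\infty$ in Remark 4.9 of the arXiv version of \cite{Sch}. We do not know an analogue of Theorem~\ref{thm:A}(b) for $p<2$.

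Where the slope has size $\lambda\gg1$, the system is close to a linear one with diffusivity $\lambda^{p-2}$. Our proofs quantify this. Intrinsic scaling and the alternative between a degenerate and a linear regime come from DiBenedetto and Friedman \cite{DF}; see \cite{KM,Sch} for their use in perturbation arguments. The idea of attaching an intrinsic cylinder to every point and radius is from \cite{Sch}, and covering arguments for such families appear in \cite{GS}. We define the cylinders through $D_ru$ and prove a John--Nirenberg inequality on them. It makes the linearization error small in every $L^s$, and linear theory then leads back to standard cylinders.

Section~\ref{sec:pre} fixes notation and Section~\ref{sec:decay} contains the decay estimate for the homogeneous system. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:bmo}, and Theorem~\ref{thm:C} in Section~\ref{sec:ex}. Two auxiliary estimates are in the appendix.

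\section{Preliminaries}\label{sec:pre}
A solution is a distributional solution that is locally in $C(L^2)\cap L^p(W^{1,p})$, with $g\in L^{p'}_{\rm loc}$. It is $p$-caloric if $g=0$. We write $\mean f_E=\fint_Ef$. For $z_0=(x_0,t_0)$ with $t_0\le T$ let
\[
Q_r^\lambda(z_0)=B_r(x_0)\times I_r^\lambda(t_0),\qquad I_r^\lambda(t_0)=\{t\le T:\ |t-t_0|<\lambda^{2-p}r^2\},
\]
and $MQ_r^\lambda=Q_{Mr}^\lambda$. We omit $\lambda$ if it is $1$, and the center if it is $0$ or clear from the context. The cylinders are cut at the final time, so all estimates hold up to $t=T$. Constants depend on $n,N,p,q$ and on the parameters in the statement at hand, never on $T$. ``Locally'' means in a neighborhood of each point.

The system is invariant under the scaling
\begin{equation}\label{eq:scale}
\tilde u(x,t)=\frac{u(x_0+rx,t_0+\lambda^{2-p}r^2t)-b}{\lambda r},\qquad
\tilde g(x,t)=\frac{g(x_0+rx,t_0+\lambda^{2-p}r^2t)}{\lambda^{p-1}},
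\end{equation}
which turns $Q_r^\lambda(z_0)$ into $Q_1$. It is also unchanged if a function of $t$ is subtracted from $g$. A mean is a best constant up to a factor $2$. Hence for $Q'\subset Q$
\begin{equation}\label{eq:best}
\osc_x^q(f;Q')\le2\,(|Q|/|Q'|)^{1/q}\,\osc_x^q(f;Q),
\end{equation}
and likewise for $\osc_t^q$. In particular \eqref{eq:scale} preserves the local BMO classes above.

For $a>0$ let $F_a(P)=|P|^{a-1}P$, so that $A=F_{p-1}$, and let $V=F_{p/2}$. By \cite[Lemma 3]{DE},
\begin{equation}\label{eq:alg}
\begin{aligned}
|F_a(P)-F_a(\xi)|&\sim(|\xi|+|P-\xi|)^{a-1}|P-\xi|,\\
(A(P)-A(\xi))\cdot(P-\xi)&\sim|V(P)-V(\xi)|^2 .
\end{aligned}
\end{equation}
We put $\Lambda(\xi)=\max\{1,|\xi|\}$ and $\vartheta=\max\{1,2/q\}$.

\begin{lemma}\label{lem:alg}
Let $a,\beta,K>0$ and $q\ge p'$.
\begin{enumerate}
\item If $\lambda=\Lambda(\xi)$ and $|P-\xi|\le K\lambda^{1-\beta}$, then $\Lambda(P)\sim\lambda$ and $|F_a(P)-F_a(\xi)|\le c\lambda^{a-\beta}$.
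\item If $|\xi|=1$ and the matrix field $P$ satisfies $e^2:=\fint|V(P)-V(\xi)|^2\le K$, then $(\fint|P-\xi|^{q'})^{1/q'}\le c\,e^{2-\vartheta}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $\lambda^\beta>\max\{1,2K\}$, then $|P-\xi|\le|\xi|/2$ and \eqref{eq:alg} applies. Otherwise $P$ and $\xi$ are bounded.

(b) With $Y=|P-\xi|$ we have $\fint(1+Y)^{p-2}Y^2\le ce^2$. If $q\le2$, then $2\le q'\le p$, so $Y^{q'}\le(1+Y)^{p-2}Y^2$, and $2/q'=2-\vartheta$. If $q>2$, then $q'\le\min\{2,p\}$. The set $\{Y\le1\}$ contributes at most $ce$, and $\{Y>1\}$ at most $ce^{2/q'}\le ce$.
\end{proof}

\section{Decay for $p$-Caloric Functions}\label{sec:decay}
We use the gradient regularity of $p$-caloric functions in the following form. For $p>p_*$ see \cite{DF} and \cite[Chapters VIII, IX]{DiB}, and for $p\le p_*$ see \cite[Theorem 1.1]{BDGLS}. H\"older norms refer to the parabolic metric.

\begin{theorem}\label{thm:DF}
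Let $h$ be $p$-caloric in $Q_{1/2}$ with $\fint_{Q_{1/2}}|\nabla h|^p\le K$. If $p\le p_*$, assume also $|h|\le K$. Then $\|\nabla h\|_{C^{\alpha_0}(Q_{1/4})}\le c$, where $\alpha_0\in(0,1)$ and $c$ depend only on $n,N,p,K$.
\end{theorem}

We also use the linear Schauder estimate, see \cite{Schlag}. If $\partial_tv=\Div(a\nabla v)$ in $Q_{1/4}$ and $a\in C^{\alpha_0}$ is uniformly elliptic, then $\|\nabla v\|_{C^{\alpha_0}(Q_{1/8})}\le c\|\nabla v\|_{L^2(Q_{1/4})}$, where $c$ depends on the ellipticity and the H\"older norm of $a$.

The next proposition is a variant of \cite[Theorem 3.2]{Sch}. It concerns pairs $(\xi,\eps)$ with
\begin{equation}\label{eq:pair}
|\xi|\le1,\qquad0<\eps\le1,\qquad|\xi|=1\ \text{ if }\ \eps<1 .
\end{equation}

\begin{proposition}\label{pro:decay}
Assume \eqref{eq:pair}. Let $h$ be $p$-caloric in $Q_{1/2}$ with $\fint_{Q_{1/2}}|V(\nabla h)-V(\xi)|^2\le K\eps^2$, and $|h|\le K$ if $p\le p_*$. Then $\xi'=\nabla h(0)$ satisfies $|\xi'-\xi|\le c\eps$, and for $\rho\le\frac18$
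\[
|V(\nabla h)-V(\xi')|+\rho^{-1}|h-h(0)-\xi'x|\le c\,\eps\rho^\alpha\quad\text{in }Q_\rho .
\]
Here $c$ and $\alpha>0$ depend only on $n,N,p,K$.
\end{proposition}
\begin{proof}
Let $\alpha=\alpha_0\min\{1,p-1\}$. We claim that $|\xi'-\xi|\le c\eps$ and that $\nabla h$, $V(\nabla h)$ and $A(\nabla h)$ have $C^\alpha$ seminorms at most $c\eps$ in $Q_{1/8}$. For $\eps\ge\eps_1$, with any fixed $\eps_1\in(0,1)$, this follows from Theorem~\ref{thm:DF}.

Let $\eps<\eps_1$, so that $|\xi|=1$. Since $\nabla h$ is bounded in $Q_{1/4}$, \eqref{eq:alg} gives $\|\nabla h-\xi\|_{L^2(Q_{1/4})}\le c\eps$. If $\eps_1$ is small, the H\"older bound then forces $|\nabla h-\xi|\le\frac12$ in $Q_{1/4}$. Thus $v=h-\xi x$ solves a linear system whose coefficients $\int_0^1DA(\xi+s\nabla v)\,ds$ are uniformly elliptic and bounded in $C^{\alpha_0}$. The Schauder estimate gives $\|\nabla h-\xi\|_{C^{\alpha_0}(Q_{1/8})}\le c\eps$. As $V$ and $A$ are Lipschitz on $\{|P-\xi|\le\frac12\}$, the claim follows.

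Let $H(t)=\int h(x,t)\phi_\rho(x)\,dx$. By the claim, $|h-\xi'x-H(t)|\le c\eps\rho^{1+\alpha}$ in $Q_\rho$. By the system, $|H'(t)|=|\int(A(\nabla h)-A(\xi'))\nabla\phi_\rho|\le c\eps\rho^{\alpha-1}$ on $I_\rho$. These two bounds give the estimate for $h$.
\end{proof}

\section{A BMO Result for $1<p<\infty$}\label{sec:bmo}
We treat three choices of exponents $(q,\beta)$ at once.
\begin{enumerate}[label={\rm(\Roman*)}]
\item $p\ge2$, $q=p'$ and $\beta=1$.
\item $p\ge2$, $q>2$ and $\beta=p-1-\frac{p-2}q$.
\item $\beta=p-1$ and $q\ge\max\{2,p'\}$, with $q>\frac{n+p}{p-1}$ if $p\le p_*$.
\end{enumerate}
The number $p-1-\vartheta\beta$ equals $\frac{p-2}q$ in cases (I) and (II), and $0$ in case (III). We call a solution in $Q_2$ \emph{normalized} if $\fint_{Q_2}|\nabla u|^p\le\eta$, if $|u|\le1$ in the case $p\le p_*$, and if
\begin{equation}\label{eq:H}
\osc_x^q(g;Q_r^\lambda(z))\le\eta\,\lambda^{p-1-\vartheta\beta}\quad\text{whenever }z\in Q_1,\ r\le1,\ \lambda\ge1,\ Q_r^\lambda(z)\subset Q_2 .
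\end{equation}
The small constant $\eta$ is fixed in Lemma~\ref{lem:seq}. In Section~\ref{sec:main} we reduce the theorems to this situation by scaling. For $p\le p_*$, let $m\ge2$ be the exponent of Lemma~\ref{lem:moser}.

\subsection{Comparison}
\begin{lemma}\label{lem:comp}
Assume \eqref{eq:pair} and let $\eta$ be small. Let $u$ be a solution in $Q_1$ with
\[
\fint_{Q_1}|V(\nabla u)-V(\xi)|^2\le\eps^2,\qquad\osc_x^q(g;Q_1)\le\eta\eps^\vartheta .
\]
If $p\le p_*$, assume also that $u$ is bounded and $\fint_{Q_1}|u|^m\le2^m$. Let $h$ be $p$-caloric in $Q_{1/2}$ with $h=u$ on the parabolic boundary. Then
\[
D^2:=\sup_{t\in I_{1/2}}\int_{B_{1/2}}|u-h|^2+\int_{Q_{1/2}}|V(\nabla u)-V(\nabla h)|^2\le c\eta\eps^2 .
\]
If $p\le p_*$, then also $|h|\le c$ and $\int_{Q_{1/2}}|u-h|^m\le c\eta$.
\end{lemma}
\begin{proof}
The function $h$ exists by the theory of monotone operators \cite[Chapter 2]{Lions}. Subtract $\mean{g(\cdot,t)}_{B_1}$ from $g$ and test the difference of the two systems with $u-h$. By \eqref{eq:alg} and H\"older's inequality,
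\[
D^2\le c\eta\eps^\vartheta\|\nabla u-\nabla h\|_{L^{q'}(Q_{1/2})}.
\]
Since $q'\le p$ and $|P|^p=|V(P)|^2$, the norm on the right is at most $c(1+D)^{2/p}$. As $p>1$, we get $D\le c$, which settles the case $\eps=1$. If $\eps<1$, apply Lemma~\ref{lem:alg}(b) to $\nabla u$ and to $\nabla h$. This gives $D^2\le c\eta\eps^\vartheta(\eps+D)^{2-\vartheta}\le c\eta(\eps+D)^2$, and we absorb $D$.

Let $p\le p_*$. Lemma~\ref{lem:moser} gives $|u|\le c_0$ in $Q_{1/2}$. Testing the $i$-th equation for $h$ with $(\pm h^i-c_0)_+$ shows $|h^i|\le c_0$. Hence $|u-h|^m\le c|u-h|^2$.
\end{proof}

\subsection{A scaled sequence of cylinders}
The following lemma says that on an intrinsic cylinder with slope of size $\lambda$, the gradient deviates from the slope by about $\lambda^{1-\beta}$.

\begin{lemma}\label{lem:seq}
There are $\theta,\eta\in(0,1)$ and $L\ge1$ with the following property. Let $u$ be normalized and $z_0\in Q_1$. Then there are matrices $\xi_k$ with $\xi_0=0$ and vectors $b_k$ such that, with $r_k=\theta^k$, $\lambda_k=\Lambda(\xi_k)$ and $Q^k=Q_{r_k}^{\lambda_k}(z_0)$,
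\begin{enumerate}
\item $2Q^{k+1}\subset Q^k$, $\ |\xi_{k+1}-\xi_k|\le c\lambda_k^{1-\beta}$ and $L^{-1}\le\lambda_{k+1}/\lambda_k\le L$;
\item $\fint_{Q^k}|V(\nabla u)-V(\xi_k)|^2\le\lambda_k^{p-2\beta}$;
\item $\fint_{B_{r_k}(x_0)}|u(x,t)-b_k-\xi_k(x-x_0)|^2\,dx\le r_k^2\lambda_k^{2-2\beta}$ for $k\ge1$ and $t\in I_{r_k}^{\lambda_k}(t_0)$;
\item $\fint_{Q^k}|u-b_k|^m\le(2\lambda_kr_k)^m$ if $p\le p_*$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $k=0$, (b) and (d) hold with $b_0=0$ if $\eta$ is small. Assume them for some $k$, and scale $Q^k$ to $Q_1$ by \eqref{eq:scale} with $b=b_k$. The pair $\xi=\xi_k/\lambda_k$, $\eps=\lambda_k^{-\beta}$ satisfies \eqref{eq:pair}. By (b), (d) and \eqref{eq:H}, Lemma~\ref{lem:comp} applies to $\tilde u$. The resulting $h$ satisfies the assumptions of Proposition~\ref{pro:decay}, with $K$ independent of $\theta$ and $\eta$. Put
\[
\xi_{k+1}=\lambda_k\xi',\qquad b_{k+1}=b_k+\lambda_kr_kh(0),\qquad\nu=\lambda_{k+1}/\lambda_k .
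\]
Then $|\xi_{k+1}-\xi_k|\le c\lambda_k^{1-\beta}$, and Lemma~\ref{lem:alg}(a) gives $L^{-1}\le\nu\le L$. Here $c$ and $L$ do not depend on $\theta$ and $\eta$.

In the scaled variables $Q^{k+1}$ is $Q_\theta^\nu$. It lies in $Q_{c\theta}$ and has measure at least $\theta^{n+2}/c$. For small $\theta$ we obtain (a), and Proposition~\ref{pro:decay} and Lemma~\ref{lem:comp} yield
\[
\fint_{Q_\theta^\nu}|V(\nabla\tilde u)-V(\xi')|^2+\sup_{t\in I_\theta^\nu}\fint_{B_\theta}\frac{|\tilde u-h(0)-\xi'x|^2}{\theta^2}\le c\,\big(\theta^{2\alpha}+\theta^{-n-2}\eta\big)\,\eps^2 .
\]
For (b) and (c) at step $k+1$ we need this to be at most $\min\{\nu^{p-2\beta},\nu^{2-2\beta}\}\eps^2$. If $p\le p_*$, then, since $|\xi'|\le\nu$,
\[
\Big(\fint_{Q_\theta^\nu}|\tilde u-h(0)|^m\Big)^{1/m}\le\nu\theta+c\theta^{1+\alpha}+c\,(\theta^{-n-2}\eta)^{1/m},
\]
and for (d) we need this to be at most $2\nu\theta$. Both requirements are met by choosing first $\theta$ and then $\eta$ small.
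\end{proof}

\subsection{An intrinsic BMO result}
From now on $u$ is normalized. Define
\[
\lambda(z,r)=\Lambda(D_ru(z)),\qquad\tau(z,r)=\lambda(z,r)^{2-p}r^2,\qquad\cQ(z,r)=Q_r^{\lambda(z,r)}(z),
\]
and put $f=F_\beta(\nabla u)$ and $f_r=F_\beta(D_ru)$. In case (III), $f$ is the flux. Since $u\in C(L^2)$, the slope $D_ru(z)$ is continuous in $(z,r)$.

\begin{lemma}\label{lem:cyl}
For every $M\ge1$ there are $R_M\in(0,\frac12]$ and $c=c(M)$ as follows. Let $z=(x,t)\in Q_1$, $r\le R_M$, $\xi=D_ru(z)$, $\lambda=\lambda(z,r)$ and $Q=M\cQ(z,r)$. Then $2Q\subset Q_2$, $\lambda\le c\,r^{-c}$, and
\begin{enumerate}
\item for some $b\in\R^N$ and all $t'\in I_{2Mr}^\lambda(t)$, $\ \fint_{B_{2Mr}}|u(x+y,t')-b-\xi y|^2\,dy\le c\,r^2\lambda^{2-2\beta}$;
\item $\lambda(z',\rho)\sim\lambda$ and $|f_\rho(z')-f_r(z)|\le c$ for $z'\in Q$ and $r/M\le\rho\le Mr$;
\item $\fint_Q|f-f_r(z)|\le c$.
\end{enumerate}
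\end{lemma}
\begin{proof}
The operator $D_\rho$ reproduces the gradient of an affine function, and
\begin{equation}\label{eq:D}
|D_\rho v(x)|\le c\rho^{-1}\fint_{B_\rho(x)}|v| .
\end{equation}
Apply Lemma~\ref{lem:seq} at $z$ and choose $j$ with $r_{j+1}<r\le r_j$. By Lemma~\ref{lem:seq}(c) and \eqref{eq:D}, $|\xi-\xi_j|\le c\lambda_j^{1-\beta}$. Hence $\lambda\sim\lambda_j\le L^j\le r^{-c}$. Therefore $2Q\subset2^iQ^j\subset Q^{j-i}$ for some $i=i(M)$, and we take $R_M$ so small that $k=j-i\ge1$. By Lemma~\ref{lem:seq}(a),
\[
\lambda_k\sim\lambda,\qquad|\xi_k-\xi|\le c\lambda^{1-\beta},\qquad|Q^k|\le c|Q| .
\]
Now (a) follows from Lemma~\ref{lem:seq}(c). Then (b) follows from (a), \eqref{eq:D} and Lemma~\ref{lem:alg}(a).

Lemma~\ref{lem:seq}(b) and Lemma~\ref{lem:alg}(a) give $\fint_Q|V(\nabla u)-V(\xi)|^2\le c\lambda^{p-2\beta}$. If $|\xi|\le1$, then $\fint_Q|\nabla u|^p\le c$, and (c) holds because $\beta\le p$. Otherwise put $Y=|\nabla u-\xi|/\lambda$. By \eqref{eq:alg},
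\[
\fint_Q(1+Y)^{p-2}Y^2\le c\lambda^{-2\beta},\qquad|f-f_r(z)|\le c\lambda^\beta(1+Y)^{\beta-1}Y .
\]
We get (c) by using the Cauchy--Schwarz inequality on $\{Y\le1\}$ and $Y^\beta\le Y^p$ on $\{Y>1\}$.
\end{proof}

Iterate (b) with $M=2$ and note that $\lambda(z,r)^\beta=\max\{1,|f_r(z)|\}$. For $z\in Q_1$ and $\rho\le r\le R_2$ this gives
\begin{equation}\label{eq:log}
|f_\rho(z)-f_r(z)|+\Big(\frac{\lambda(z,\rho)}{\lambda(z,r)}\Big)^{\pm\beta}\le c\log\frac{2r}\rho,\qquad\lambda(z,r)^\beta\le c\log\frac1r ,
\end{equation}
and consequently
\begin{equation}\label{eq:tau}
\frac1c\Big(\frac\rho r\Big)^3\le\frac{\tau(z,\rho)}{\tau(z,r)}\le c\,\frac\rho r .
\end{equation}
These bounds allow us to run the stopping time argument of \cite{JN} on the cylinders $\cQ(z,r)$.

\begin{proposition}\label{pro:JN}
There are $R_*,c>0$ such that for $z\in Q_{1/2}$ and $r\le R_*$
\[
\fint_{\cQ(z,r)}\exp\big(|f-f_r(z)|/c\big)\le c .
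\]
\end{proposition}
\begin{proof}
By \eqref{eq:log} we may take $R_*\le\frac1{16}$ so small that $\cQ(z,r)\subset Q_{\sqrt r}(z)$ for $z\in Q_1$ and $r\le R_*$. Call $(z,r)$ admissible if $r\le R_*$ and $Q_{2\sqrt r}(z)\subset Q_1$. The pairs in the statement are admissible. If $(z,r)$ is admissible, so is $(z',\rho)$ for $z'\in\cQ(z,r)$ and $\rho\le r/4$.

Let $(z_1,\rho_1)$ and $(z_2,\rho_2)$ be admissible with $\rho_2\le2\rho_1$, and let their cylinders share a point $z_3$. By Lemma~\ref{lem:cyl}(b) and \eqref{eq:tau},
\[
\tau(z_2,\rho_2)\sim\tau(z_3,\rho_2)\le c\,\tau(z_3,\rho_1)\sim\tau(z_1,\rho_1).
\]
Using \eqref{eq:tau} once more, we find a fixed $M$ such that, for $R_*$ small,
\begin{equation}\label{eq:eng}
\cQ(z_2,\rho_2)\subset M\cQ(z_1,\rho_1)\cap\cQ(z_1,M\rho_1).
\end{equation}
Thus Vitali's covering lemma holds for these cylinders. We also require $R_*\le R_M$.

Let $\Theta(s)$ be the supremum of $|\{|f-f_r(z)|>s\}\cap\cQ(z,r)|/|\cQ(z,r)|$ over admissible pairs. Fix such a pair and a large number $S$; the constants below do not depend on $S$. For almost every $z'\in\cQ(z,r)$ we have $f_\rho(z')\to f(z')$ as $\rho\to0$, while $|f_r(z')-f_r(z)|\le c<S$. If $|f(z')-f_r(z)|>S$, there is therefore $\rho(z')\le r$ with
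\[
|f_{\rho(z')}(z')-f_r(z)|=S .
\]
By \eqref{eq:log}, $M\rho(z')\le r/4$ if $S$ is large. From these cylinders select disjoint ones $\cQ_i=\cQ(z_i,\rho_i)$ such that the $\cQ_i'=\cQ(z_i,M\rho_i)$ cover all these points $z'$.

By Lemma~\ref{lem:cyl}(c), $\fint_{\cQ_i}|f-f_r(z)|\ge S-c$. By \eqref{eq:eng}, $\cQ_i\subset M\cQ(z,r)$. Hence
\[
\sum_i|\cQ_i'|\le c\sum_i|\cQ_i|\le\frac c{S-c}\int_{M\cQ(z,r)}|f-f_r(z)|\le\frac c{S-c}\,|\cQ(z,r)| .
\]
The pairs $(z_i,M\rho_i)$ are admissible and $|f_{M\rho_i}(z_i)-f_r(z)|\le S+c$. So for $S$ large we have $\Theta(s+S+c)\le\frac12\Theta(s)$ for all $s\ge0$. Thus $\Theta$ decays exponentially.
\end{proof}

\subsection{Main results}\label{sec:main}
\begin{theorem}\label{thm:main}
Let $u$ be normalized. Then $u$ is continuous in $Q_1$, and there are $c,\delta>0$ such that for $z=(x,t)\in Q_{1/4}$ and $r\le\delta$ the following holds.
\begin{enumerate}
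\item $|u(x+y,t)-u(x,t)-D_ru(z)y|\le c\,r\lambda(z,r)^{1-\beta}$ for $|y|\le r$, and $\lambda(z,r)^\beta\le c\log\frac1r$.
\item $\fint_{Q_\delta}\exp(|\nabla u|^\beta/c)\le c$.
\item In case {\rm(I)}, $\fint_{Q_r(z)}|\nabla u-\mean{\nabla u}_{Q_r(z)}|\le c$.
\item In case {\rm(II)}, $\osc_x^q(A(\nabla u);Q_r(z))\le c$.
\item In case {\rm(III)} with $p\le2$, $\osc_t^s(A(\nabla u);Q_r(z))\le c(s)$ for all $s<\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $u_\rho(\cdot,t)=u(\cdot,t)*\phi_\rho$, a continuous function. Since $\phi$ is even, Lemma~\ref{lem:cyl}(a) gives $|u_\rho(z')-u_{\rho/2}(z')|\le c\rho\lambda(z',\rho)^{1-\beta}$ for $z'\in Q_1$. Sum over $\rho=2^{-j}r$ and use \eqref{eq:log}. We find that $u_\rho$ converges uniformly, so $u$ is continuous, and that
\[
|u(z')-u_r(z')|\le c\,r\lambda(z',r)^{1-\beta}\sum_{j\ge0}2^{-j}(j+1)^c\le c\,r\lambda(z',r)^{1-\beta}.
\]
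For $z'=(x+y,t)$, Lemma~\ref{lem:cyl} gives $\lambda(z',r)\sim\lambda(z,r)$ and $|u_r(z')-b-D_ru(z)y|\le cr\lambda(z,r)^{1-\beta}$. Together with the case $y=0$ and \eqref{eq:log}, this proves (a).

(b) Apply Proposition~\ref{pro:JN} to $\cQ(0,R_*)$, and note that $\lambda(0,R_*)\le c$.

(e) Let $x'\in B_r(x)$. As $p\le2$, we have $\tau((x',t),r)\ge r^2$. By \eqref{eq:tau} and continuity there is $\rho\le r$ with $\tau((x',t),\rho)=r^2$, that is, $\cQ((x',t),\rho)=B_\rho(x')\times I_r(t)$. By Proposition~\ref{pro:JN},
\[
\int_{B_\rho(x')\times I_r(t)}|f-\mean{f(y,\cdot)}_{I_r(t)}|^s\le c(s)\,|B_\rho|\,r^2 .
\]
By Besicovitch's theorem, a subfamily of these balls covers $B_r(x)$ with bounded overlap. All of them lie in $B_{2r}(x)$, so summation gives (e).

(c) and (d). Here $p\ge2$ and $\beta\ge1$. We have $\tau(z,2r)\le4r^2\le\tau(z,R_*)$ if $\delta$ is small. Choose $R\in[2r,R_*]$ with $\tau(z,R)=4r^2$, and put
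\[
\xi=D_Ru(z),\qquad\lambda=\Lambda(\xi),\qquad\kappa=\lambda^{p-2}=(R/2r)^2,\qquad I=I_{2r}(t).
\]
Then $\cQ(z,R)=B_R\times I$. If $|\xi|\le1$, this cylinder is $Q_{2r}(z)$, and Proposition~\ref{pro:JN} bounds all moments of $\nabla u$ on it. Both claims follow in this case.

Let $|\xi|=\lambda>1$ and $Y=|\nabla u-\xi|/\lambda$. By \eqref{eq:alg}, $\lambda^\beta Y\le c|f-f_R(z)|$. So Proposition~\ref{pro:JN} gives
\begin{equation}\label{eq:Y}
\Big(\fint_{B_R\times I}Y^s\Big)^{1/s}\le c(s)\lambda^{-\beta}\qquad\text{for all }s<\infty .
\end{equation}
Let $\mathcal A=\kappa^{-1}DA(\xi)$, which is symmetric with eigenvalues in $[1,p-1]$, and write
\begin{equation}\label{eq:lin}
A(\nabla u)=A(\xi)+\mathcal Aw+E,\qquad w=\kappa(\nabla u-\xi).
\end{equation}
Taylor's formula for $Y\le\frac12$, and the growth of $A$ for $Y>\frac12$, give $|E|\le c\lambda^{p-1}(Y^2+Y^{p+1})$. Fix $s\ge\max\{q,n(p-2)\}$. For $2r\le\sigma\le R$, H\"older's inequality and \eqref{eq:Y} yield
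\begin{equation}\label{eq:E}
\Big(\fint_{B_\sigma\times I}|E|^q\Big)^{1/q}\le c\,(R/\sigma)^{n/s}\lambda^{p-1-2\beta}\le c\lambda^{p-\frac12-2\beta}.
\end{equation}
For the same $\sigma$ we have $B_\sigma\times I\subset Q_\sigma(z)$. So \eqref{eq:best} and \eqref{eq:H} give $\osc_x^q(g;B_\sigma\times I)\le c(\sigma/r)^{2/q}$. Summing the differences of the spatial means over dyadic radii, we see that $G=g-\mean{g(\cdot,t)}_{B_{2r}}-E$ satisfies
\begin{equation}\label{eq:G}
\Big(\fint_{B_\sigma\times I}|G|^q\Big)^{1/q}\le c\,(\sigma/r)^{2/q}+c\lambda^{p-\frac12-2\beta}.
\end{equation}

Now divide space by $R$ and time by $4r^2$, centered at $z$. This maps $B_R\times I$ to $Q_1$, and $Q_r(z)$ to $B_\rho\times I_{1/2}$ with $\rho=r/R$. By \eqref{eq:lin}, the function $\kappa(u-\xi x)/R$ becomes a solution $v$ of $\partial_tv-\Div(\mathcal A\nabla v)=-\Div G$ with $\nabla v=w$. We apply Lemma~\ref{lem:lin}. Its sums run over the radii $\sigma_j=2^{-j}R\ge2r$, and there are at most $c\log(2\lambda)$ of them.

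In case (I), \eqref{eq:Y} bounds the $L^q$ mean of $w$ by $c\kappa$, and the last term in \eqref{eq:G} is $c\kappa\lambda^{-1/2}$. Hence \eqref{eq:L1} gives
\[
\fint_{Q_r(z)}|w|\le c\kappa+c\kappa^{1/q}+c\kappa\lambda^{-1/2}\log(2\lambda)\le c\kappa .
\]
Thus $\fint_{Q_r(z)}|\nabla u-\xi|\le c$, which proves (c).

In case (II), the $L^q$ mean of $w$ is at most $c\lambda^{p-1-\beta}=c\kappa^{1/q}$, and $p-\frac12-2\beta\le0$. Since $\rho\le\kappa^{-1/2}$ and $q>2$, \eqref{eq:L2} gives
\[
\osc_x^q(w;Q_r(z))\le c\kappa^{\frac1q-\frac12}+c\sum_j(r/\sigma_j)^{1-\frac2q}\le c .
\]
With \eqref{eq:lin} and \eqref{eq:E} for $\sigma=2r$, this proves (d).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
We show that $u$ can be normalized around each point.

Let $p\ge2$, $z\in Q_R$ and $\mu\ge1$. Scale $Q_{R/2}^\mu(z)$ to $Q_1$. Then $Q_2$ corresponds to a subset of $Q_{2R}$, and $\fint_{Q_2}|\nabla\tilde u|^p\le c\mu^{-2}\fint_{Q_{2R}}|\nabla u|^p$. Let $\Gamma=[g]_q$ in cases (I) and (II), and $\Gamma=\|g\|_{L^\infty(\BMO)}$ in case (III). For $p=2$ we may also take $\Gamma=[g]_2$ in case (III). By \eqref{eq:best}, or by the John--Nirenberg inequality on time slices, the cylinders in \eqref{eq:H} satisfy
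\[
\osc_x^q(\tilde g;Q_r^\lambda)\le c\,\Gamma\,\mu^{1-p}(\lambda\mu)^{p-1-\vartheta\beta}.
\]
So $\tilde u$ is normalized for
\begin{equation}\label{eq:mu}
\mu=c\,\Big(1+\Big(\fint_{Q_{2R}}|\nabla u|^p\Big)^{1/2}+\Gamma^{1/(\vartheta\beta)}\Big).
\end{equation}
As $\beta\ge1$, Theorem~\ref{thm:main}(a) gives $|\Delta_y^2u(z)|\le c\mu|y|$ for $|y|\le\delta R/2$. The exponent $1/(\vartheta\beta)$ is $p'/2$ in case (I) and $1/(p-1)$ in case (III). The remaining claims of Theorem~\ref{thm:A} are parts (c) and (d) of Theorem~\ref{thm:main}.

Let $p<2$ and $Q_{3R}(z)\Subset\Omega_T$, and use case (III). Scale $Q_{R'}^\mu(z)$ to $Q_1$, where $R'=\mu^{(p-2)/2}R$ and $b=0$. Then $Q_3$ corresponds to a subset of $Q_{3R}(z)$. For $\lambda\ge1$, a cylinder $Q_r^\lambda$ is a union of standard cylinders of radius $r$ with bounded overlap. Hence $\osc_x^q(\tilde g;Q_r^\lambda)\le c\mu^{1-p}[g]_q$, which tends to $0$ as $\mu\to\infty$. If $p>p_*$, then
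\[
\fint_{Q_2}|\nabla\tilde u|^p\le\mu^{\frac{n(2-p)}2-p}\fint_{Q_{2R}(z)}|\nabla u|^p\to0 .
\]
If $p\le p_*$, then $\sup_{Q_3}|\tilde u|=O(\mu^{-p/2})$. The energy inequality
\[
\int_{Q_2}|\nabla\tilde u|^p\le c\int_{Q_3}\big(|\tilde u|^2+|\tilde u|^p+|\tilde g-\mean{\tilde g(\cdot,t)}_{B_3}|^{p'}\big)
\]
shows again that the left side tends to $0$. So $\tilde u$ is normalized for large $\mu$.

Parts (a) and (b) of Theorem~\ref{thm:B} now follow from parts (a) and (b) of Theorem~\ref{thm:main} with $\beta=p-1$. Part (c) follows from Theorem~\ref{thm:main}(e) if $p<2$, from Theorem~\ref{thm:A}(a) if $p=2$, and from Theorem~\ref{thm:A}(b) if $p>2$.
\end{proof}

\begin{remark}
Under the assumptions of Theorem~\ref{thm:B} the flux misses $\BMOp$ by at most an iterated logarithm. Indeed, $Q_r(z)$ lies in $\cQ(z,r)$ if $p\le2$, and in the cylinder $\cQ(z,R)$ used for Theorem~\ref{thm:main}(c) and (d) if $p\ge2$. By \eqref{eq:log}, the ratio of the measures is at most $c\log^c\frac1r$. Proposition~\ref{pro:JN} and Jensen's inequality therefore bound the mean oscillation of $A(\nabla u)$ on $Q_r(z)$ by $c\log\log\frac1r$. We do not claim that this rate is sharp.
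\end{remark}

\section{Counterexamples}\label{sec:ex}
We prove Theorem~\ref{thm:C}, working on $\R\times\R$. For a smooth function $U(x,t)$, the derivative $u=U_x$ solves \eqref{eq} with
\[
g_U:=A(U_{xx})-U_t .
\]
Call $U$ a \emph{block} if it is compactly supported in $t$, and periodic or compactly supported in $x$. Replacing $U$ by $\rho^2U(x/\rho,t/\rho^2)$ only rescales the arguments of $U_{xx}$ and $g_U$, while $\sup|U_x|$ is multiplied by $\rho$.

Given blocks $U_i$, rescale them with very small $\rho_i$ and translate them by $2^{-i}$ in time. We can arrange that their time supports are disjoint, that $u=\sum\partial_xU_i$ converges uniformly, and that $\sum\partial_x^2U_i$ and $g=\sum g_{U_i}$ converge in $L^p_{\rm loc}$ and $L^{p'}_{\rm loc}$. Then $u$ is a continuous solution. So for (a)--(c) it suffices to find blocks for which $g_U$ stays under control while the quantity in question becomes large. Fix a smooth $\zeta:\R\to[0,1]$, supported in $(-2,2)$ and equal to $1$ on $[-1,1]$.

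\begin{proof}[Proof of Theorem~\ref{thm:C}(a) and (b)]
\emph{Step 1: large slopes.} Let $\lambda_k=k^{1/(p-1)}$ and $P_k=\frac12\lambda_kx^2+kt$, so that $g_{P_k}=0$. We construct compactly supported blocks $U^k$ with $U^k=P_k$ near the origin and $|g_{U^k}|\le c$, where $c$ is independent of $k$.

Start with $U^0=0$. Given $U^k$, let $\kappa=\Lambda(\lambda_k)^{p-2}$ and
\[
U^{k+1}=U^k+Z,\qquad Z=\zeta(x/\rho)\,\zeta(\kappa t/\rho^2)\,(P_{k+1}-P_k),
\]
with $\rho$ so small that $U^k=P_k$ near the support of $Z$. Since $\lambda_{k+1}-\lambda_k\le c/\kappa$, we have $|Z_t|+\kappa|Z_{xx}|\le c$. On the support of $Z$ the new datum is $A(\lambda_k+Z_{xx})-A(\lambda_k)-Z_t$. It is bounded by $c$, by Lemma~\ref{lem:alg}(a) with $a=\beta=p-1$. Elsewhere the datum is unchanged.

\emph{Step 2: lacunary sums.} Let $J\in\mathbb N$, $\omega^2=i$ and $d\in\{2,3\}$. Define
\begin{align*}
W_1&=\zeta(x/4)\sum_{j=1}^J4^{-j}\zeta(4^jt)\,e^{-4^jt}\cos(2^jx),\\
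W_d&=\zeta(t/4)\,\mathrm{Re}\sum_{j=1}^J2^{-dj}\zeta(2^jx)\,e^{i4^jt+\omega2^jx}.
\end{align*}
Without the cut-offs, each term is annihilated by $\mathcal H=\partial_t-\partial_x^2$. The errors caused by the inner cut-offs have disjoint supports, and those caused by the outer cut-off form a geometric series. Hence
\[
|\mathcal HW_1|+|\mathcal HW_2|+|\partial_x\mathcal HW_3|\le c
\]
uniformly in $J$. On $(-\pi,\pi)$ we have
\[
\partial_x^2W_1(x,0)=-\sum_{j=1}^J\cos(2^jx),\qquad\partial_x^dW_d(0,t)=\mathrm{Re}\sum_{j=1}^J\omega^de^{i4^jt}.
\]
These lacunary sums have mean zero and $L^1$ norm at least $\sqrt J/c$, see \cite[Chapter V, Section 8]{Zyg}.

\emph{Step 3: insertion.} Let $\kappa=A'(\lambda_k)=(p-1)\lambda_k^{p-2}$ and $0<a\le\max\{1,\sqrt\kappa\}$. For $W$ one of the $W_d$, $d=1,2,3$, put
\[
U=U^k+a\kappa^{-1}\rho^2\,W(x/\rho,\kappa t/\rho^2).
\]
Take $\rho$ so small that the support of the new term, and the cylinders below, lie in the region where $U^k=P_k$. Keep $J$ fixed and let $k\to\infty$. The error in the linearization of $A$ at $\lambda_k$ is $O(a^2/k)$, which tends to $0$. So, uniformly in that region,
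\[
A(U_{xx})=k+a\,\partial_x^2W+o(1),\qquad g_U=-a\,\mathcal HW+o(1),
\]
where the derivatives of $W$ are evaluated at $(x',t')=(x/\rho,\kappa t/\rho^2)$.

If $p<2$, take $a=1$ and $W=W_1$. Then $\kappa\to0$, and $Q_{\pi\rho}$ corresponds to $|x'|<\pi$, $|t'|<\pi^2\kappa$. If $p>2$, take $a=1$, $W=W_2$ and $\ell=\rho\sqrt{\pi/\kappa}$. Then $\kappa\to\infty$, and $Q_\ell$ corresponds to $|x'|<\sqrt{\pi/\kappa}$, $|t'|<\pi$. In both cases, for large $k$, we have $|g_U|\le c$, and the mean oscillation of $A(U_{xx})$ on the cylinder is at least $\sqrt J/c$. This proves (a).

For (b) let $p>2$, $W=W_3$ and $a=J^{-1/4}\sqrt\kappa$. On $Q_\ell$, Taylor's formula gives
\[
A(U_{xx})=k+a\,\partial_x^2W(0,t')+\sqrt\pi\,J^{-1/4}\,\frac x\ell\,\partial_x^3W(0,t')+o(1).
\]
Hence $\osc_x^1(A(U_{xx});Q_\ell)\ge J^{1/4}/c$ for large $k$. The datum $g_U$ is the sum of a function bounded by $c$ and of $g'=-a\mathcal HW(x',t')$. We have $|\partial_xg'|\le cJ^{-1/4}/\ell$, and $g'$ vanishes for $|t|\ge c\ell^2$. So on every standard cylinder
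\[
\osc_x^2(g';Q_r)\le cJ^{-1/4}\,\frac r\ell\,\min\Big\{1,\frac\ell r\Big\}\le cJ^{-1/4}.
\]
With $J=16^i$ in the $i$-th block these seminorms are summable, and the bounded parts have disjoint supports. Thus $g\in\BMO_x^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(c)]
Consider the blocks that are $2\pi$-periodic in $x$ and satisfy $\sup|g_U|<4$ and $\sup|g_U(\cdot,0)|<1$. One of them is $U=0$. Put $v=U_{xx}(\cdot,0)$ and $\mathcal L(U)=\int_0^{2\pi}\sqrt{1+v^2}\,dx$. It suffices to show that $\mathcal L$ is unbounded on this class. Indeed, by periodicity and smoothness, the rescaled blocks then have large $L^1$ norms of $U_{xx}(\cdot,t)$ on any fixed interval, for a set of times of positive measure.

Given $U$, let $a=\eps_0(1+v^2)^{-p/2}$. Here $\eps_0\le1$ depends only on $p$ and $\zeta$, and is so small that
\[
|A(v+s)-A(v)|+a\sup|\zeta'|\le\tfrac12\qquad\text{for }|s|\le a .
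\]
Let $\hat U=U+j^{-2}a(x)\cos(jx)\zeta(j^2t)$ with a large integer $j$. Then $|g_{\hat U}|<2$ for $|t|\le2j^{-2}$, and the datum is unchanged elsewhere.

Next we make the datum small again at $t=0$. Choose a smooth periodic $b$ with $|b|<2$ and $|b-g_{\hat U}(\cdot,0)|<1$. Choose $\chi\in C_c^\infty(\R)$ with $\chi(0)=0$, $\chi'(0)=1$ and $|\chi'|\le1$. Adding $\sigma b(x)\chi(t/\sigma)$ to $\hat U$ leaves $\hat U(\cdot,0)$ unchanged. As $\sigma\to0$, it changes the datum by $-b\chi'(t/\sigma)+o(1)$ on a strip shrinking to $t=0$. So for small $\sigma$ the result is again in our class.

Finally, $\hat U_{xx}(\cdot,0)=v-a\cos(jx)+O(1/j)$. By averaging and convexity,
\[
\lim_{j\to\infty}\mathcal L(\hat U)=\int_0^{2\pi}\!\fint_0^{2\pi}\sqrt{1+(v-a\cos s)^2}\,ds\,dx\ge\mathcal L(U)+\frac1c\int_0^{2\pi}\frac{a^2\,dx}{(1+v^2)^{3/2}} .
\]
If $\mathcal L(U)\le K$, then $|v|\le K$ on at least half of the period. So the gain is bounded below in terms of $K$ and $p$. Hence $\mathcal L$ is unbounded.
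\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(d)]
On $(-1,1)$ let $g=\log\frac1{|x|}$ and $u(x)=\int_0^xg^{1/(p-1)}$. Then $A(u_x)=g$, so $u$ is a stationary solution, and $\exp(|u_x|^{p-1})=1/|x|$. For small $r$,
\[
\frac{u(r)}r\sim D_ru(2r)\sim\log^{\frac1{p-1}}\frac1r,\qquad\frac{|\Delta_r^2u(2r)|}r\sim\log^{\frac{2-p}{p-1}}\frac1r .
\]
If $p<2$, the last quantity is unbounded, and so is the mean oscillation of $u_x$ on $(r,3r)$.
\end{proof}

\appendix
\section{Two Auxiliary Estimates}
The first estimate is a Moser iteration, needed only for $p\le p_*$.

\begin{lemma}\label{lem:moser}
Let $p\le p_*$ and $q>\frac{n+p}{p-1}$. There are $m\ge2$ and $c$ such that every bounded solution in $Q_1$ with $\fint_{Q_1}|u|^m\le2^m$ and $\osc_x^q(g;Q_1)\le1$ satisfies $|u|\le c$ in $Q_{1/2}$.
\end{lemma}
\begin{proof}
We may assume $\fint_{Q_1}|g|^q\le1$. Let $w=(1+|u|^2)^{1/2}$ and $\sigma\ge2$, and let $\zeta$ be a cut-off function between $Q_{\rho'}$ and $Q_\rho$, where $\frac12\le\rho'<\rho\le1$. We test with $\zeta^pw^{\sigma-2}u$, using Steklov averages. Note that
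\[
A(\nabla u)\cdot\nabla(w^{\sigma-2}u)\ge w^{\sigma-2}|\nabla u|^p,\qquad|\nabla(w^{\sigma-2}u)|\le\sigma w^{\sigma-2}|\nabla u| .
\]
Since $w\ge1$ and $p<2$, Young's inequality gives
\[
\sup_t\int\zeta^pw^\sigma\,dx+\int\big|\nabla\big(\zeta w^{\frac{\sigma-2+p}p}\big)\big|^p\le c\sigma^c\int_{Q_\rho}w^\sigma\big(|\partial_t\zeta|+|\nabla\zeta|^p+|g|^{p'}\big).
\]
Let $\chi=1+p/n$ and $\nu=(q/p')'$. The assumption on $q$ says that $\nu<\chi$. As $p<n$, the inequalities of H\"older and Sobolev yield
\[
\int_{Q_{\rho'}}w^{\chi\sigma+p-2}\le\Big(\frac{c\sigma^c}{(\rho-\rho')^2}\Big)^\chi\Big(\int_{Q_\rho}w^{\nu\sigma}\Big)^{\chi/\nu}.
\]
Put $\sigma_*=\frac{2-p}{\chi-\nu}$ and $\sigma_i=\sigma_*+2(\chi/\nu)^i$, so that $\nu\sigma_{i+1}=\chi\sigma_i+p-2$, and let $m=\nu\sigma_0$. With $\rho_i=\frac12+2^{-i-1}$, the numbers $Y_i=\int_{Q_{\rho_i}}w^{\nu\sigma_i}$ satisfy $Y_0\le c$ and $Y_{i+1}\le c^{i+1}Y_i^{\chi/\nu}$. Hence $Y_i\le c^{(\chi/\nu)^i}$, and $\sup_{Q_{1/2}}w\le\limsup Y_i^{1/(\nu\sigma_i)}\le c$.
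\end{proof}

The second estimate concerns $\partial_tv-\Div(\mathcal A\nabla v)=-\Div G$, where $\mathcal A$ is constant and symmetric with eigenvalues in $[1,p-1]$. We use two classical facts for $1<q<\infty$, see e.g.\ \cite{Schlag}. First, the solution of the Cauchy problem with zero initial data satisfies $\|\nabla v\|_{L^q}\le c\|G\|_{L^q}$. Second, if $G=0$ in $B_s\times(t-s^2,t]$, then
\begin{equation}\label{eq:int}
\sup_{B_{s/2}}\big(|\nabla v|+s|\nabla^2v|\big)^q(\cdot,t)\le c\fint_{t-s^2}^t\fint_{B_s}|\nabla v|^q .
\end{equation}

\begin{lemma}\label{lem:lin}
Let $v$ solve this system in $Q_1$ and let $0<\rho\le\frac12$. Let $J$ be the largest integer with $2^{-J}\ge2\rho$, and put
\[
X=\Big(\fint_{Q_1}|\nabla v|^q\Big)^{1/q},\qquad\gamma_j=\Big(\fint_{B_{2^{-j}}\times I_1}|G|^q\Big)^{1/q},\qquad Q'=B_\rho\times I_{1/2}.
\]
Then
\begin{align}
\Big(\fint_{Q'}|\nabla v|^q\Big)^{1/q}&\le cX+c\sum_{j=0}^J\gamma_j,\label{eq:L1}\\
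\osc_x^q(\nabla v;Q')&\le c\rho X+c\sum_{j=0}^J2^j\rho\,\gamma_j.\label{eq:L2}
\end{align}
\end{lemma}
\begin{proof}
Let $G_J$ be the restriction of $G$ to $B_{2^{-J}}\times I_1$. For $0\le j<J$ let $G_j$ be its restriction to $(B_{2^{-j}}\setminus B_{2^{-j-1}})\times I_1$. Let $v_j$ solve the Cauchy problem in $\R^n\times I_1$ with datum $G_j$ and zero initial values, and extend it by zero to earlier times. Then $\|\nabla v_j\|_{L^q}^q\le c\,2^{-jn}\gamma_j^q$.

Since $2^{-J}\sim\rho$, the function $v_J$ contributes at most $c\gamma_J$ to both estimates. For $j<J$ apply \eqref{eq:int} with $s=2^{-j-1}\ge2\rho$ and integrate in $t$:
\[
\int_{I_1}\sup_{B_\rho}\big(|\nabla v_j|+2^{-j}|\nabla^2v_j|\big)^q\,dt\le c\gamma_j^q .
\]
So $v_j$ contributes at most $c\gamma_j$ to \eqref{eq:L1} and $c2^j\rho\gamma_j$ to \eqref{eq:L2}. The remainder $v-\sum_jv_j$ solves the homogeneous system in $Q_1$, and its gradient has $L^q$ norm at most $c(X+\gamma_0)$. By \eqref{eq:int}, its first and second spatial derivatives are bounded by $c(X+\gamma_0)$ in $Q_{1/2}$.
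\end{proof}

\end{document}
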